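\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\OO{\mathcal O}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\Kb{\overline K}
\def\phi{\varphi}
\def\forb{\mathcal{O}_{\phi}^{+}}
\def\orb{\mathcal{O}_{\phi}^{-}}

\title{Integer Points in Backward Orbits of Arbitrary Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~Sookdeo conjectured that a backward orbit of a rational map $\phi$ over a number field $K$ has only finitely many points which are $S$-integral relative to a non-preperiodic point $\alpha\in\P^1(K)$. For every $\phi$, every backward orbit and every $S$, we prove this for all $\alpha$ outside a set of density zero. In fact, for such $\alpha$ there are no $S$-integral points at all. For the backward orbit of a preperiodic point, finiteness holds outside a set of density zero which does not depend on $S$. Nothing is assumed about the Galois orbits of the preimages or about the Julia sets of $\phi$. The proof combines the large sieve with a power residue obstruction, which arises because the degree of an iterated preimage has no prime factor greater than $\deg\phi$.
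\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ and a rational map $\phi\in K(z)$ of degree $d\ge2$, with iterates $\phi^n$. A point $\beta$ has forward orbit $\forb(\beta)=\{\phi^n(\beta)\mid n\ge0\}$ and backward orbit
$$\orb(\beta)=\{\gamma\in\P^1(\Kb)\mid \phi^n(\gamma)=\beta\text{ for some }n\ge0\}.$$
It is \emph{preperiodic} when its forward orbit is finite. The letter $S$, with or without a subscript, always denotes a finite set of places of $K$ containing the archimedean ones. Two points $\gamma,\alpha\in\P^1(\Kb)$ \emph{meet} at a prime $\p$ of $K$ if some $K$-conjugate of $\gamma$ and some $K$-conjugate of $\alpha$ have the same reduction at a place of $\Kb$ above $\p$. We call $\gamma$ \emph{$S$-integral relative to $\alpha$} if they meet at no prime outside $S$.

Silverman \cite{sil} showed that, for $\alpha,\beta\in\P^1(K)$, only finitely many points of $\forb(\beta)$ are $S$-integral relative to $\alpha$, unless $\orb(\alpha)$ is finite. Sookdeo \cite{soo} proposed the following counterpart.

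\begin{conj}[Sookdeo]\label{conj}
Let $\alpha,\beta\in\P^1(K)$, with $\alpha$ not preperiodic. Then only finitely many $\gamma\in\orb(\beta)$ are $S$-integral relative to $\alpha$.
\end{conj}

He proved it for power maps and Chebyshev polynomials \cite{soo}, and later for Latt\`es maps \cite{lattes}. Padhy and Rout \cite{pr} have given uniform bounds for power maps. Sookdeo also deduced the conjecture from Silverman's theorem whenever the number of Galois orbits in $\phi^{-n}(\beta)$ is bounded. This property is now called \emph{eventual stability}. It has been verified for various special families, for example in \cite{jl,dem}, and for non-preperiodic $\beta$ it would follow from the dynamical Lehmer conjecture \cite[\S4]{soo}. It is not known in general, and Tucker and Zhu \cite{tz} observed that it can fail even when $\beta$ is not periodic.

Our main theorem applies to every $\phi$ and every $\beta$. Let $H$ be the multiplicative height relative to $K$. By Schanuel's theorem \cite{sch}, the number of $\alpha\in\P^1(K)$ with $H(\alpha)\le B$ is asymptotic to a positive constant times $B^2$. Call a subset of $\P^1(K)$ \emph{negligible} if, for every $A>0$, it has $O(B^2/(\log B)^A)$ points of height at most $B$. A negligible set has density zero.

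\begin{thm}\label{main}
Let $\beta\in\P^1(K)$, and let $E_S$ be the set of $\alpha\in\P^1(K)$ relative to which at least one point of $\orb(\beta)$ is $S$-integral. For every $A>0$ there is a constant $C=C(K,\phi,\beta,A)$ such that
$$\#\{\alpha\in E_S\mid H(\alpha)\le B\}\le C\,(6d)^{|S|}\,\frac{B^2}{(\log B)^A}$$
for all $S$ and all $B\ge2$. In particular, for any $\phi$, $\beta$ and $S$, Conjecture \ref{conj} holds for all $\alpha$ outside a negligible set.
\end{thm}

When $\beta$ is preperiodic, which is the case that the dynamical Lehmer conjecture does not reach, one exceptional set serves for all $S$.

\begin{thm}\label{allS}
Let $\beta\in\P^1(K)$ be preperiodic. There is a negligible set $E$ such that Conjecture \ref{conj} holds for every $\alpha\notin E$ and every $S$.
\end{thm}

These results fall short of the full conjecture in two ways. They say nothing about the $\alpha$ in the exceptional set, and for non-preperiodic $\beta$ that set depends on $S$. On the other hand, they require neither eventual stability nor Diophantine approximation. Both come from the next theorem, in which there is no dynamics. We write $\deg\gamma=[K(\gamma):K]$.

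\begin{thm}\label{general}
Let $M\ge2$ be an integer, let $a_1,\dots,a_r\in\P^1(\Kb)$ be pairwise non-conjugate over $K$, and fix $S_0$. Let $X$ be the set of $\gamma\in\P^1(\Kb)$ which are $S_0$-integral relative to every $a_i$ and satisfy $M\nmid\deg\gamma$. There is a constant $C$ such that, for all $S$ and all $B\ge2$, the number of $\alpha\in\P^1(K)$ with $H(\alpha)\le B$ relative to which some point of $X$ is $S$-integral is at most
$$C\,(3M)^{|S|}\,\frac{B^2}{(\log B)^{r/(2M)}}.$$
\end{thm}

The idea is easiest to see when $K=\Q$, $S=\{\infty\}$, $\phi\in\Z[z]$ is monic and $\beta\in\Z$. A point $\gamma\in\orb(\beta)$ is then an algebraic integer, say of degree $D$, with minimal polynomial $f$. If $\gamma$ is $S$-integral relative to the reduced fraction $\alpha=x/y$, then $y^Df(x/y)=\pm1$, and so
\begin{equation}\label{model}
x^{D}\equiv\pm1\pmod y .
\end{equation}
We know very little about the size of $D$. But $\Q(\gamma)$ is built from $\Q$ by extensions of degree at most $d$, so $D$ has no prime factor greater than $d$. By \eqref{model}, the same is true of the order of $x$ modulo $y$. This condition no longer involves $\gamma$, and most fractions violate it. In general, periodic points of $\phi$ take the place of $\infty$, and the signs in \eqref{model} become unknown $S$-units. Modulo $M$-th powers there are only finitely many choices for these units, and the large sieve treats each choice.

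Congruences like \eqref{model} are classical. In the work of Rumely \cite{rum} and Moret-Bailly \cite{mb} on the existence of algebraic integral points, they are overcome by allowing the degree to be highly divisible. Norm congruences have also been used to exclude solutions of the unit equation in fields of restricted degree, by Triantafillou \cite{tri} and by Freitas, Kraus and Siksek \cite{fks}. Averages of the number of integral points in forward orbits were studied, by other methods, by Hindes \cite{hin} and by Gunther and Hindes \cite{gh}.

Conjecture \ref{conj} is parallel to a conjecture of Ih, which predicts that only finitely many preperiodic points are $S$-integral relative to a non-preperiodic $\alpha$. Baker, Ih and Rumely \cite{bir} proved Ih's conjecture for $\mathbb G_m$ and for elliptic curves, using equidistribution and linear forms in logarithms. Petsche \cite{pet} proved it when $\alpha$ lies in the Fatou set at every place, a condition that no $\alpha$ satisfies if one of the Julia sets contains $\P^1(K)$. Section \ref{prep} gives two results on Ih's conjecture which hold for every $\phi$ and all $\alpha$ outside a negligible set. They treat the points of bounded period, and the points whose degree is not divisible by a given integer.

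\section{Heights, Integrality, and the Large Sieve}

Put $m=[K:\Q]$. For a prime $\p$ of $K$, let $k_\p$ be the residue field and $N\p$ its cardinality. For a finite extension $L$ of $K$, let $\OO_{L,S}$ be the integral closure in $L$ of the ring $\OO_{K,S}$ of $S$-integers.

\subsection{Heights}
If $\alpha=[x_1:x_2]$, where $x_1,x_2\in\OO_K$ generate the ideal $\mathfrak c$, then
$$H(\alpha)=\frac1{N\mathfrak c}\prod_{\sigma:K\to\mathbb C}\max\{|\sigma x_1|,|\sigma x_2|\}.$$
For $x=(x_1,x_2)\in\OO_K^2$ put $\|x\|=\max_{\sigma,i}|\sigma x_i|$. The following choice of coordinates is standard.

\begin{lem}\label{coord}
There are a set $S_K$ and a constant $c\ge1$, depending only on $K$, such that $\OO_{K,S_K}$ is a principal ideal domain and every $\alpha\in\P^1(K)$ has a coordinate vector $x_\alpha\in\OO_K^2$ which is nonzero modulo each prime outside $S_K$ and satisfies $\|x_\alpha\|\le cH(\alpha)^{1/m}$.
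\end{lem}

\begin{proof}
Choose an integral ideal in each ideal class, and let $S_K$ contain the prime factors of these ideals. Then $\OO_{K,S_K}$ is principal. Scale the coordinates of $\alpha$ so that they generate one of the chosen ideals $\mathfrak c$. The $m$ numbers $\max\{|\sigma x_1|,|\sigma x_2|\}$ then have product $H(\alpha)N\mathfrak c$. By Dirichlet's unit theorem, multiplying by a unit makes their ratios bounded in terms of $K$.
\end{proof}

\subsection{$S$-integrality}
Suppose $S_0\supset S_K$, so that $\OO_{K,S_0}$ is principal. For each $\gamma\in\P^1(\Kb)$ we can then choose a binary form $F_\gamma$ of degree $\deg\gamma$ whose zeros are the $K$-conjugates of $\gamma$ and whose coefficients lie in $\OO_{K,S_0}$ and generate the unit ideal.

\begin{lem}\label{unit}
Let $S\supset S_0$, let $L/K$ be finite, and let $u\in\OO_{L,S}^2$ be a coordinate vector for $a\in\P^1(L)$ which is nonzero modulo every prime of $\OO_{L,S}$. If $\gamma$ is $S$-integral relative to $a$, then $F_\gamma(u)\in\OO_{L,S}^*$.
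\end{lem}

\begin{proof}
Let $w$ be a place of $\Kb$ not above $S$. Write the conjugates of $\gamma$ as $[s_j:t_j]$ with $\max\{|s_j|_w,|t_j|_w\}=1$. By Gauss's lemma, $F_\gamma(U,V)=e\prod_j(t_jU-s_jV)$ with $|e|_w=1$. No $[s_j:t_j]$ has the same reduction as $a$, so each linear factor takes a unit value at $u$. Hence $|F_\gamma(u)|_w=1$.
\end{proof}

\subsection{Good Reduction}
Two points which are not conjugate over $K$ meet at only finitely many primes. The map $\phi$ has good reduction at all but finitely many primes, and at those primes its iterates have good reduction and commute with reduction of points \cite[Th.~2.18]{ADS}. So if $\gamma$ meets $a$ at a prime of good reduction, then $\phi^n(\gamma)$ meets $\phi^n(a)$ there for all $n\ge0$. Recall also that $\phi$ has infinitely many periodic points in $\P^1(\Kb)$ \cite[\S4.1]{ADS}.

The next lemma contains all that we need to know about backward orbits.

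\begin{lem}\label{orbit}
Let $Y\subset\P^1(\Kb)$ be finite and Galois-stable, and put $\orb(Y)=\bigcup_{y\in Y}\orb(y)$.
\begin{enumerate}
\item If a prime number $\ell$ exceeds $d$ and the degrees of all points of $Y$, then $\ell\nmid\deg\gamma$ for all $\gamma\in\orb(Y)$.
\item For every $r$ there are pairwise non-conjugate points $a_1,\dots,a_r$ and a set $S_0$ such that every $\gamma\in\orb(Y)$ is $S_0$-integral relative to every $a_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi^n(\gamma)=y\in Y$. Each step of the tower
$$K(y)=K(\phi^n(\gamma))\subset K(\phi^{n-1}(\gamma))\subset\dots\subset K(\gamma)$$
has degree at most $d$, because the conjugates of a point $z$ over $K(\phi(z))$ lie in one fibre of $\phi$. This gives (1).

For (2), choose pairwise non-conjugate periodic points $a_1,\dots,a_r$ whose cycles are disjoint from $Y$. Let $S_0$ contain the primes of bad reduction and the finitely many primes at which a point of $Y$ meets a point of one of these cycles. If $\gamma$ met $a_i$ at a prime outside $S_0$, then $y$ would meet $\phi^n(a_i)$ at that prime, which is impossible.
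\end{proof}

\subsection{The Large Sieve}
We use the large sieve over $K$ in the following form; see \cite[\S12.1]{serre}, or \cite[Th.~4.1]{zyw} for the statement.

\begin{thm}[Large sieve]\label{ls}
For each prime $\p$ let $\Omega_\p$ be a proper subset of $k_\p^2$, and put $\omega_\p=|\Omega_\p|/(N\p)^2$. For $R,Q\ge1$, the number of $x\in\OO_K^2$ with $\|x\|\le R$ and $(x\bmod\p)\notin\Omega_\p$ for all $\p$ is
$$\ll_K\frac{R^{2m}+Q^4}{L(Q)},\qquad\text{where}\quad L(Q)=\sum_{\substack{\mathfrak a\text{ squarefree}\\ N\mathfrak a\le Q}}\ \prod_{\p\mid\mathfrak a}\frac{\omega_\p}{1-\omega_\p}.$$
\end{thm}

We also use Mertens' estimates in a number field $L$ (see \cite{rosen}). With $\q$ running over the primes of $L$, they state that for $z\ge2$
\begin{equation}\label{mertens}
\sum_{N\q\le z}\frac{\log N\q}{N\q}=\log z+O_L(1),\qquad
\sum_{N\q\le z}\frac1{N\q}=\log\log z+O_L(1).
\end{equation}

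\begin{cor}\label{sieve}
Let $N\ge1$, and suppose that $\omega_\p\le N/N\p$ for all $\p$. There is an $\eta=\eta(K,N)>0$ such that, for $B\ge2$, the number of $\alpha\in\P^1(K)$ with $H(\alpha)\le B$ and $(x_\alpha\bmod\p)\notin\Omega_\p$ for all $\p$ is
$$\ll_K B^2\exp\Bigl(-\sum_{N\p\le B^\eta}\omega_\p\Bigr).$$
\end{cor}

\begin{proof}
Apply Theorem \ref{ls} with $R=cB^{1/m}$ and $Q=B^{1/2}$. It remains to bound $L(Q)$ from below. By \eqref{mertens} there is a $c_1=c_1(K)$ with $\sum_{N\p\le z}(\log N\p)/N\p\le c_1\log z$ for all $z\ge1$. Put $\eta=1/(4c_1N)$ and $z=B^\eta$.

Form a random squarefree ideal $\mathfrak a$ by including each prime of norm at most $z$ independently, with probability $\omega_\p$. The expected value of $\log N\mathfrak a$ is at most $c_1N\log z=\frac12\log Q$. By Markov's inequality, $N\mathfrak a\le Q$ with probability at least $\frac12$. This probability is at most $L(Q)\prod_{N\p\le z}(1-\omega_\p)$, so $L(Q)\ge\frac12\exp\bigl(\sum_{N\p\le z}\omega_\p\bigr)$.
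\end{proof}

\section{Proof of the Main Theorem}

We begin with Theorem \ref{general}. Although $X$ may be infinite, we will sort the pairs $(\alpha,\gamma)$ into finitely many types, in such a way that all the $\alpha$ of one type avoid the same residue classes.

\begin{proof}[Proof of Theorem \ref{general}]
Implied constants may depend on $K$, $M$, $S_0$ and the $a_i$, but not on $S$ or $B$. Put $L_i=K(a_i)$, and choose a coordinate vector $u_i\in\OO_{L_i}^2$ for $a_i$. Let $Z$ be the set of all $K$-conjugates of $a_1,\dots,a_r$. Enlarging $S_0$ only enlarges $X$, so we may assume that:
\begin{itemize}
\item $S_0$ contains $S_K$ and all primes of norm at most $2|Z|$;
\item $u_i$ is nonzero modulo every prime of $\OO_{L_i,S_0}$;
\item the points of $Z$ have distinct reductions at every place not above $S_0$.
\end{itemize}
Put $T=S\cup S_0$.

For each $\alpha$ to be counted, choose a $\gamma\in X$ which is $S$-integral relative to $\alpha$. By Lemma \ref{unit},
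$$F_\gamma(x_\alpha)\in\OO_{K,T}^*\qquad\text{and}\qquad F_\gamma(u_i)\in\OO_{L_i,S_0}^*\quad(1\le i\le r).$$
Define the \emph{type} of $\alpha$ to be the class of $\deg\gamma$ modulo $M$, together with the classes of these $r+1$ units modulo $M$-th powers in their respective groups. These groups are finitely generated, and $\OO_{K,T}^*$ can be generated by $|T|$ elements. Hence there are $O(M^{|S|})$ types. Fix one type, and represent it by an integer $\delta$ with $0<\delta<M$ and by units $\varepsilon\in\OO_{K,T}^*$ and $\varepsilon_i\in\OO_{L_i,S_0}^*$.

For a prime $\p\notin S_0$, let $I(\p)$ be the set of pairs $(i,\q)$ in which $\q$ is a prime of $L_i$ above $\p$ with residue field equal to $k_\p$. Each pair gives a nonzero vector $(u_i\bmod\q)\in k_\p^2$. These vectors span different lines. To see this, fix a place $w$ of $\Kb$ above $\p$. Each $\q$ is induced from $w$ by a $K$-embedding $\sigma:L_i\to\Kb$, and $(u_i\bmod\q)$ represents the reduction of $\sigma(a_i)$ at $w$. Different pairs $(i,\q)$ give different points $\sigma(a_i)$ of $Z$, and these have different reductions. In particular $|I(\p)|\le|Z|$.

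If $\p\notin T$ and $N\p\equiv1\pmod M$, define
$$\Omega_\p=\bigcup_{(i,\q)\in I(\p)}\Bigl\{t\cdot(u_i\bmod\q)\Bigm| t\in k_\p^*,\ \ t^\delta\cdot(\varepsilon_i\varepsilon^{-1}\bmod\q)\notin(k_\p^*)^M\Bigr\}.$$
For all other $\p$ let $\Omega_\p$ be empty. These sets depend only on the type.

We claim that $(x_\alpha\bmod\p)\notin\Omega_\p$ for every $\alpha$ of this type. Suppose that $x_\alpha\equiv tu_i\pmod\q$ with $\p\notin T$, $(i,\q)\in I(\p)$ and $t\in k_\p^*$. Since $F_\gamma$ is homogeneous,
$$F_\gamma(x_\alpha)\equiv t^{\deg\gamma}F_\gamma(u_i)\pmod\q .$$
Both sides are nonzero, and in $k_\p^*/(k_\p^*)^M$ the congruence reads $\varepsilon=t^\delta\varepsilon_i$. This proves the claim.

Next we estimate $\omega_\p=|\Omega_\p|/(N\p)^2$ for $\p\notin T$ with $N\p\equiv1\pmod M$. The group $k_\p^*/(k_\p^*)^M$ is cyclic of order $M$, and $M\nmid\delta$. So $t\mapsto t^\delta$ is a nontrivial homomorphism from $k_\p^*$ to this group, and each of its fibres contains at most half of $k_\p^*$. Each of the $|I(\p)|$ lines therefore contributes between $(N\p-1)/2$ and $N\p-1$ vectors to $\Omega_\p$, and
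\begin{equation}\label{omega}
\frac{|I(\p)|}{2}\Bigl(\frac1{N\p}-\frac1{(N\p)^2}\Bigr)\le\omega_\p\le\frac{|Z|}{N\p}<\frac12 .
\end{equation}

Apart from finitely many, the primes $\q$ of $L_i$ with $N\q\equiv1\pmod M$ are those which split completely in $L_i(\mu_M)$. Applying \eqref{mertens} to that field gives
$$\sum_{\substack{N\q\le z\\ N\q\equiv1\ (M)}}\frac1{N\q}=\frac{\log\log z}{[L_i(\mu_M):L_i]}+O(1)\ge\frac{\log\log z}{M}-O(1)\qquad(z\ge3).$$
The primes $\q$ which lie above $S_0$, or have residue degree at least $2$ over $K$, contribute $O(1)$ to this sum. Now sum the lower bound in \eqref{omega}. Each omitted prime $\p\in S\setminus S_0$ costs at most $|Z|/(2N\p)<1$, so
$$\sum_{N\p\le z}\omega_\p\ge\frac r{2M}\log\log z-|S|-O(1).$$

By Corollary \ref{sieve} with $N=|Z|$, the number of $\alpha$ of the given type with $H(\alpha)\le B$ is
$$O\bigl(e^{|S|}B^2(\log B)^{-r/(2M)}\bigr)$$
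provided that $B^\eta\ge3$. For the remaining bounded range of $B$ this bound is trivial. Summing over the $O(M^{|S|})$ types completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a prime $\ell$ with $d<\ell\le2d$ and an integer $r\ge2\ell A$. Lemma \ref{orbit}, applied to $Y=\{\beta\}$, gives $a_1,\dots,a_r$ and $S_0$ such that $\orb(\beta)$ is contained in the set $X$ of Theorem \ref{general} with $M=\ell$. Since $3\ell\le6d$ and $r/(2\ell)\ge A$, the stated bound follows.
\end{proof}

The uniformity in $S$ allows $S$ to grow with the height. The conclusion also extends to the whole forward orbit of $\alpha$.

\begin{cor}
Let $\beta\in\P^1(K)$, $A>0$ and $B\ge16$. For all but $O(B^2/(\log B)^A)$ of the points $\alpha\in\P^1(K)$ with $H(\alpha)\le B$, every point of $\forb(\alpha)$ meets every point of $\orb(\beta)$ at some prime of norm greater than $\log\log B$.
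\end{cor}

\begin{proof}
Let $S$ consist of the archimedean places, the primes of bad reduction, and the primes of norm at most $\log\log B$. Then $|S|\le m\log\log B+O(1)$, so $(6d)^{|S|}$ is bounded by a constant times a fixed power of $\log B$. By Theorem \ref{main}, with a larger value of $A$, we may assume that $\alpha\notin E_S$. Let $\gamma\in\orb(\beta)$ and $n\ge0$, and choose $\gamma'\in\phi^{-n}(\gamma)$. Then $\gamma'$ meets $\alpha$ at a prime outside $S$, and $\gamma$ meets $\phi^n(\alpha)$ at the same prime.
\end{proof}

Theorem \ref{general} also applies in higher dimension. The next statement includes the power map on $\mathbb A^g$. For $S$ large in terms of $\Phi$, $\beta$ and $P$, the condition in it says that $\gamma$ is $S$-integral relative to the hypersurface $P=\alpha$.

\begin{cor}
Let $\Phi:\mathbb A^g\to\mathbb A^g$ be a polynomial map over $K$ which extends to an endomorphism of $\P^g$ of degree $d\ge2$. Let $\beta\in K^g$, let $P\in K[z_1,\dots,z_g]$ be nonconstant, and fix $S$. The set of $\alpha\in K$ such that $P(\gamma)$ is $S$-integral relative to $\alpha$ for some $\gamma\in\bigcup_{n\ge0}\Phi^{-n}(\beta)$ has density zero in $\P^1(K)$.
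\end{cor}

\begin{proof}
The fibres of $\Phi$ have at most $d^g$ points. As in Lemma \ref{orbit}, the degree of $\gamma$, and hence that of $P(\gamma)$, is not divisible by any prime $\ell>d^g$. Choose $S_0$ so that $\beta$ and the coefficients of $\Phi$ and $P$ are $S_0$-integral, and so that the resultant of the degree $d$ parts of $\Phi$ is an $S_0$-unit. At a place $w$ not above $S_0$, the sup norm satisfies $\|\Phi(z)\|_w=\|z\|_w^d$ whenever $\|z\|_w>1$. So every $\gamma$ is integral at $w$, and $P(\gamma)$ is $S_0$-integral relative to $\infty$. Apply Theorem \ref{general} with $M=\ell$, $r=1$ and $a_1=\infty$.
\end{proof}

\section{Preperiodic Points and Ih's Conjecture}\label{prep}

The \emph{tail length} of a preperiodic point $\gamma$ is the least $n\ge0$ for which $\phi^n(\gamma)$ is periodic, and the \emph{period} of $\gamma$ is the length of the cycle that it enters. We use the same words for points modulo a prime of good reduction.

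If $\beta$ is preperiodic, then every point of $\orb(\beta)$ is preperiodic with the same period as $\beta$. So Theorem \ref{allS} is contained in the following result.

\begin{thm}\label{period}
For every $k\ge1$ there is a negligible set $E$ with the following property. Let $\alpha\in\P^1(K)\setminus E$, and let $\gamma\in\P^1(\Kb)$ be preperiodic, with period at most $k$ and tail length $n\ge1$. Then $\gamma$ meets $\alpha$ at a prime $\p$ of good reduction modulo which $\alpha$ has tail length exactly $n$; in particular $N\p\ge n$.

Consequently, for $\alpha\notin E$ and every $S$, only finitely many preperiodic points of period at most $k$ are $S$-integral relative to $\alpha$.
\end{thm}

\begin{proof}
Let $\Pi$ be the finite set of periodic points of period at most $k$, and put $Y=\phi^{-1}(\Pi)\setminus\Pi$. The sets $\Pi$ and $Y$ are disjoint and Galois-stable. Let $S_1$ contain the primes of bad reduction and the primes at which a point of $Y$ meets a point of $\Pi$. Let $E$ be the set of $\alpha\in\P^1(K)$ relative to which some point of $\orb(Y)$ is $S_1$-integral. It is negligible by Lemma \ref{orbit} and Theorem \ref{general}, since $r$ may be taken as large as we like.

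Let $\alpha$ and $\gamma$ be as in the statement. Then $\phi^{n-1}(\gamma)\in Y$, so $\gamma$ meets $\alpha$ at a prime $\p\notin S_1$. After replacing $\gamma$ by a conjugate, we may assume that $\gamma$ and $\alpha$ have the same reduction at a place above $\p$. Put $y=\phi^{n-1}(\gamma)$. All the points $\phi^j(y)$ with $j\ge1$ lie in $\Pi$, so none of them has the same reduction as $y$. Thus the reduction of $y$ is not periodic, while that of $\phi(y)$ is. Hence $\alpha$ has tail length $n$ modulo $\p$. Its orbit in $\P^1(k_\p)$ then has at least $n+1$ points, which gives $N\p\ge n$.

If $\gamma$ is also $S$-integral relative to $\alpha$, then $\p\in S$, so $n$ is at most the largest norm of a prime in $S$. There are only finitely many points of bounded period and bounded tail length.
\end{proof}

\begin{ex}
The obstruction can be checked by hand for a particular $\alpha$. Take $K=\Q$, $\phi(z)=z-1/z$ and $\beta=0$. This map has good reduction everywhere. Its complex Julia set is $\P^1(\mathbb R)$, which contains every rational $\alpha$. The points of $\orb(0)$ are algebraic integers whose degree $D$ is a power of $2$, so \eqref{model} applies to them. For $\alpha=2/7$ it would give $2^D\equiv\pm1\pmod7$, which is false. So every $\gamma\in\phi^{-n}(0)$ meets $2/7$ at some prime $p$. Since $\phi(0)=\infty$ is fixed, $n$ is the only index with $\phi^n(2/7)\equiv0\pmod p$. Conjecture \ref{conj} therefore holds for $\alpha=2/7$, $\beta=0$ and every $S$.
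\end{ex}

Finally we remove the bound on the period. The degrees are then no longer under control, but auxiliary points $a_i$ can still be found.

\begin{prop}\label{aux}
Let $W$ be either the set of all periodic points of $\phi$ in $\P^1(\Kb)$, or the set of all preperiodic points which are not periodic. For every $r$ there are pairwise non-conjugate points $a_1,\dots,a_r$ and a set $S_0$ such that every $\gamma\in W$ is $S_0$-integral relative to every $a_i$.
\end{prop}

\begin{proof}
Only finitely many cycles contain a critical point, so infinitely many periodic points have nonzero multiplier. The periodic preimage of such a point is a simple preimage, so the point also has a preimage which is not periodic. Hence there are infinitely many preperiodic points which are not periodic.

Suppose that $W$ is the set of periodic points. Choose the $a_i$ to be preperiodic but not periodic. Let $S_0$ contain the primes of bad reduction, and enlarge it so that the finitely many points in the forward orbits of the conjugates of the $a_i$ have distinct reductions outside $S_0$. At a place not above $S_0$, no conjugate of an $a_i$ reduces to a periodic point, whereas every point of $W$ does. This settles the first case.

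In the second case, choose the $a_i$ to be periodic with nonzero multipliers. Let $S_0$ contain the primes of bad reduction, and enlarge it so that these multipliers are $S_0$-units. Suppose that a preperiodic point $\gamma$ has the same reduction as a conjugate $a$ of some $a_i$, at a place $w$ not above $S_0$. Let $k$ be the period of $a$. Move $a$ to $0$ by a change of coordinates which is invertible over the valuation ring of $w$. By good reduction, $\phi^k$ is given on the disc $|z|_w<1$ by a power series $\lambda z+b_2z^2+\cdots$ with $|b_j|_w\le1$, and $|\lambda|_w=1$. So $\phi^k$ maps this disc isometrically into itself. The point $\gamma$ lies in the disc and has a finite orbit under this injective map, so it is periodic. Thus $\gamma\notin W$.
\end{proof}

\begin{thm}\label{ih}
Fix $S$ and an integer $M\ge2$. For all $\alpha\in\P^1(K)$ outside a negligible set, every preperiodic point of $\phi$ which is $S$-integral relative to $\alpha$ has degree divisible by $M$.
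\end{thm}

\begin{proof}
For each of the two sets $W$ in Proposition \ref{aux}, and for every $r$, the points of $W$ whose degree is not divisible by $M$ lie in a set $X$ to which Theorem \ref{general} applies. So the set of $\alpha$ relative to which one of these points is $S$-integral is negligible.
\end{proof}

\end{document}
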